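# Time-memory tradeoff in allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $n$ balls is offered $k$ random bins out of $n$. Alon, Gurel-Gurevich and Lubetzky showed that an online algorithm with little memory gains almost nothing from this choice. We prove that the same is true of every algorithm, even one that may reread the choices adaptively and place the balls in any order.

For any $k$, an algorithm with time $T$ and $S$ bits of memory has, w.h.p., maximal load
$$\Omega\Big(\frac{\log (n/S)}{\log (T/n)+\log\log (n/S)}\Big).$$
Thus nearly linear time and memory $n^{1-\delta}$ give the load $\Omega(\log n/\log\log n)$ of a random allocation. They do not even reduce the number of collisions by a constant factor. Avoiding all collisions among $n/4$ balls requires $T\ge n(n/S)^{\Omega(1)}$. The bound improves to $T^2S\ge n^{3-o(1)}$ when $k=n^{o(1)}$ and the balls are placed in order, and to the tight $TS\ge n^{2-o(1)}$ when $k=o(\log n)$.

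The main proof gives polynomial time-space tradeoffs, on general branching programs, for problems in which every locally correct partial output can be completed. Edge coloring is another example. The Borodin–Cook method does not apply to such problems.

## 1. Introduction

When $n$ balls are thrown independently into $n$ bins, the fullest bin holds $(1+o(1))\frac{\log n}{\log\log n}$ balls with high probability (w.h.p.). Azar, Broder, Karlin and Upfal [4] showed that letting each ball choose among $k\ge2$ random bins lowers this to $\log_k\log n+O(1)$. Their rule keeps track of the loads, and Benjamini asked whether this memory is necessary.

Alon, Gurel-Gurevich and Lubetzky [3] answered the question for online algorithms with $m$ bits of memory. For $k$ at least logarithmic, they located the threshold for avoiding collisions at $km=\Theta(n)$. They also proved that the maximal load is at least
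$$(1+o(1))\frac{\log(n/m)}{\log k+\log\log(n/m)}. \tag{1.1}$$
Benjamini and Makarychev [8] independently treated the case $k=2$.

These proofs depend on the choices of each ball being seen only once. In hashing, however, the choices are hash values, which can be recomputed at will. An algorithm may then return to earlier balls, or use one value as the address of the next, as low-memory collision search does. The question is whether a little recomputation can replace the memory. We show that it cannot.

We use the general sequential model of Borodin and Cook [9]. The input is a uniformly random function $f\colon X\to[n]$ on a finite set of *positions*. A *program* is a directed acyclic graph with a start node. Each node other than a sink is labeled by a position $x$ and has one outgoing edge for each possible value of $f(x)$. A step reads $f(x)$ and follows the corresponding edge. At designated nodes the step also *prints* $x$.

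The program has *time* $T$ if every run takes at most $T$ steps, and *memory* $S$ if it has at most $2^S$ nodes. This covers random access machines with read-only input and write-only output, and it charges nothing for computation. A randomized program is a distribution over programs, so our lower bounds extend to these by averaging.

A run is *valid* if it prints no position twice. The *load* of bin $v$ is the number of printed positions with value $v$. For $b$ balls with $k$ choices, $X=[b]\times[k]$, the value $f(a,i)$ is the $i$th choice of ball $a$, and a valid run must print exactly one position of each ball. Throughout, $n\geq 2$ and $S\ge\log_2 n$, and $c,C>0$ denote absolute constants.

Our first result extends (1.1), up to a constant factor, to all algorithms. The time spent per ball takes the place of $k$.

**Theorem 1.** *Consider $n$ balls and $n$ bins, with any number of choices per ball, and a program with time $T\ge n$ and memory $S\le n/16$. Except with probability $2^{-S}$, a valid run has maximal load at least*
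$$c\,\frac{\log(n/S)}{\log(T/n)+\log\log(n/S)} .$$
*In particular, if $T\le n\operatorname{polylog}(n)$ and $S\le n^{1-\delta}$ for a fixed $\delta>0$, the maximal load is $\Omega(\frac{\log n}{\log\log n})$.*

### 1.1. Tradeoff for collisions

Write $\operatorname{Col}_\ell=\sum_v\binom{\operatorname{load}(v)}{\ell}$. A random allocation of $b$ balls has $\mathbb E\operatorname{Col}_\ell\approx b^\ell/(\ell!\,n^{\ell-1})$. Theorem 1 follows from the next result, which says that even the leading constant cannot be improved. It holds for an arbitrary $X$, so the program may select any positions it likes.

**Theorem 2.** *Let $\ell\ge2$, $0<\delta\le\frac12$ and $\kappa=\max(T,n)/b$. Suppose that*
$$S\le n\Big(\frac{\delta}{\kappa\ell}\Big)^{C\ell}.$$
*Then, except with probability $2^{-S}$, a valid run that prints at least $b$ positions satisfies*
$$\operatorname{Col}_\ell\ge(1-\delta)\frac{b^\ell}{\ell!\,n^{\ell-1}} .$$

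The exponent can be made explicit when the output is written in order, as on a one-way tape.

**Theorem 3.** *Let $X=\{1,\dots,N\}$, $b\le n\le N$, $k=N/b$ and $0<\delta\le\frac12$. Suppose that*
$$T^2S\le n^3\Big(\frac{\delta}{k\log n}\Big)^{C}.$$
*Then, except with probability $O(1/(k\log n))$, a run that prints at least $b$ positions in increasing order satisfies $\operatorname{Col}_2\ge(1-\delta)b^2/(2n)$.*

### 1.2. Few choices

For bounded $k$ we determine the tradeoff up to logarithmic factors. The case $k=2$ includes the construction of a cuckoo hash table.

**Theorem 4.** *Consider $b=\alpha n$ balls, where $\alpha\le1$, with $k\ge2$ choices each.*

*(i) Let $L\ge1$ be an integer. If $TS\le n^2(\alpha/2L)^{CkL}$, then a valid run with maximal load at most $L$ has probability at most $2^{1-S}$.*

*(ii) For $C\log^2n\le S\le n$, there is a program with $TS=O(n^2\log^3n)$ that w.h.p. achieves load $1$ if $b\le\lceil n/4\rceil$, and load at most $4$ if $b=n$.*

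For $S=n^{o(1)}$, the time needed to allocate $n/4$ balls without collisions is therefore as follows.

| Number of choices | Order of output | Time required |
|---|---|---|
| $2\le k=o(\log n)$ | any | $n^{2-o(1)}$, which is tight |
| $k=n^{o(1)}$ | by ball | at least $n^{3/2-o(1)}$ |
| any $k$ | any | at least $n^{1+c}$ |

### 1.3. Further consequences

Theorem 2 allows $b=dn$ with $d$ large. Taking $\ell=2$ and $\delta=o(1/d)$ shows that the loads have empirical variance at least $(1-o(1))d$, as they do without any choice.

Next, let the input be a list of $n$ edges forming a star forest, in which leaf $x$ is joined to center $f(x)$. Allow printing nodes to carry a color.

**Corollary 5.** *For large $n$, a program that prints a proper edge coloring with $\chi$ colors with probability at least $\frac12$ satisfies $S\,(2\chi T/n)^C\ge n$. If it colors the edges in the order of the list, then $T^2S\ge n^3/(\chi\log n)^C$.*

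Indeed, we may assume $\chi<n/4$. Some color class contains at least $n/\chi$ edges and has $\operatorname{Col}_2=0$. Apply Theorem 2 or 3 to each color separately and take a union bound. Thus even $n^{c}$ colors require polynomial overhead, although the maximal degree is w.h.p. below $\log n$.

### 1.4. Main techniques

The Borodin–Cook method cuts a run into short blocks. It shows that a block which prints much more than $S$ items is refuted, except with exponentially small probability, by input it has not read. This is how we prove Theorem 4(i).

That approach fails when choices are plentiful, since a block can check its own output and leave the rest to be completed greedily. Edge coloring shows this most clearly. With $2d-1$ colors and maximal degree $d$, every proper partial coloring extends, whatever the unread edges are.

We instead sample several blocks of the same run and show that they collide with one another. The difficulty is that the blocks share their input adaptively. Two blocks may read far more common positions than they are expected to have collisions, so they are far from independent.

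We therefore erase from the input a sparse random set of values, some of which occur in two different blocks, and return each occurrence to its block as private information. The rates can be chosen so that the resulting distribution is close in relative entropy to one in which the blocks are independent players. An entropy inequality then shows that such players cannot avoid printing the same value.

This gives an approximate log-convexity inequality for the numbers of $\ell$-fold collisions. Its constant is arbitrarily close to $1$, which lets us iterate it $\log n/\log\log n$ times.

### 1.5. Related work

Polynomial tradeoffs are known for sorting [9], for listing unique elements [6] and for finding many collisions [10]. Yu and Zhan [17] observe that the earlier polynomial tradeoffs for multi-output problems all use the Borodin–Cook method. Their own adversarial variant concerns oblivious programs. For decision problems, the known bounds on general programs are only slightly superlinear [1, 7]. We know of no earlier time-space lower bound for allocation with random access to the choices.

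Alekseev et al. [2] force collisions among the outputs of shallow decision trees, in their work on sampling permutations. Our trees have nearly linear depth, and their starting nodes depend on the whole input.

Several ingredients are borrowed. The union bound over starting nodes is from [9], and its online counterpart is central to [3]. Making frequently read positions public comes from Impagliazzo and Rudich [13] and Barak and Mahmoody [5]. Section 2 uses the chain rule in the manner of Raz's parallel repetition theorem [16], together with conditioning on random coordinates as in [15].

### 1.6. Organization

Section 2 proves the entropy inequality, and Section 3 transfers it to procedures that share an input. Section 4 proves Theorems 1 and 2. Sections 5 and 6 prove Theorems 3 and 4, and Section 7 lists open problems.

## 2. An entropy inequality

In Sections 2–5, $1/\varepsilon$ is a sufficiently large integer, and
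$$\lambda=\varepsilon^3,\qquad g=\varepsilon^{-3}.$$
Logarithms are natural, implied constants are absolute, and $D(P\|\Pi)$ denotes relative entropy.

Besides the chain rule and data processing, we use three standard facts about $D$.

- If $\Pi$ is a product measure, then $D(P\|\Pi)$ is at least the sum of the relative entropies of the marginals.
- Among product measures $\Pi$, the product of the marginals of $P$ minimizes $D(P\|\Pi)$.
- Relative entropy dominates squared Hellinger distance. Hence, for every event $A$,
$$\big|\sqrt{P(A)}-\sqrt{\Pi(A)}\big|\le\sqrt{D(P\|\Pi)},\qquad P(A)\le2\Pi(A)+2D(P\|\Pi). \tag{2.1}$$

We also use Chernoff's bound in the following form. If $Y$ is a sum of independent or negatively associated variables in $[0,1]$, and $0<\theta\le1$, then
$$\mathbb P\big(|Y-\mathbb EY|>\theta\,\mathbb EY+z\big)\le2e^{-\theta z/3}. \tag{2.2}$$
When balls are thrown independently, increasing functions of the loads of distinct bins are negatively associated [11].

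The next proposition describes a game with $g$ players and a pool $V$ of items. The bit $y_{j,v}$ records that player $j$ is shown item $v$, and $\xi_{j,v}$ records that the player takes it. Each decision may depend on everything that player is shown.

**Proposition 2.1.** *Let $W$ be a finitely valued random variable that determines a set $V\subset[n]$. Let $y,\xi\in\{0,1\}^{[g]\times[n]}$ satisfy $\xi\le y$ and $y_{j,v}=0$ for $v\notin V$. Suppose that under a law $\Pi$, conditionally on $W$:*

- *the $g$ rows $(y_{j,\cdot},\xi_{j,\cdot})$ are independent;*
- *the bits $y_{j,v}$ with $v\in V$ are independent Bernoulli$(p_0)$, where $p_0\le\lambda/g$.*

*Let $P$ be another law, with $M=\mathbb E_P|V|>0$ and $D(P\|\Pi)=O(\lambda^3M)$. Put*
$$a_1=\frac1M\,\mathbb E_P\sum_{j,v}\xi_{j,v},\qquad a_2=\frac1M\,\mathbb E_P\#\Big\{v:\sum_j\xi_{j,v}\ge2\Big\}.$$
*Then $a_1\le\sqrt{2a_2}+O(\varepsilon\lambda)$.*

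*Proof.* All expectations are under $P$. Write $D_0=D(P\|\Pi)$. Applying (2.1) to each bit, conditionally on $W$, gives
$$\mathbb E\sum_{j,v}y_{j,v}\le2\lambda M+2D_0=O(\lambda M). \tag{2.3}$$

Independently of everything else, choose a uniform ordering of $[n]$ and a uniform index $t\le\lceil\varepsilon n\rceil$. Let $I$ consist of the first $t-1$ items, and let $v$ be the $t$th item. Let $\mathcal F$ contain the ordering, $t$, $W$ and the columns $y_I,\xi_I$. Define
$$p_j=P(\xi_{j,v}=1\mid\mathcal F),\qquad \Psi=P\Big(\sum_j\xi_{j,v}\ge2\ \Big|\ \mathcal F\Big).$$
Then
$$P(v\in V)=\frac Mn,\qquad \mathbb E\sum_jp_j=a_1\frac Mn,\qquad \mathbb E\Psi=a_2\frac Mn .$$

We first show that the $p_j$ are rarely much larger than $p_0$. For each fixed $I$,
$$\mathbb E\,D\big(P_{y_{I^c}\mid W,y_I,\xi_I}\,\big\|\,\Pi_{y_{I^c}\mid W}\big)\le D_0+H(\xi_I\mid y_I)\le D_0+\mathbb E\sum_{j}\sum_{w\in I}y_{j,w}.$$
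The first inequality is the chain rule, since conditioning on $\xi_I$ adds a mutual information that is at most $H(\xi_I\mid y_I)$. The second holds because $\xi\le y$. Averaged over $I$, the right side is $O(\varepsilon\lambda M)$ by (2.3).

The reference measure on the left is a product, and $v$ is uniform among at least $n/2$ remaining items. Hence (2.1) and $\xi\le y$ give
$$\mathbb E\sum_j(p_j-2p_0)_+=O(\varepsilon\lambda M/n).$$
Set $\bar p_j=\min(p_j,2p_0)$ and $\bar p=\sum_j\bar p_j\le2\lambda$. We have shown that
$$\mathbb E\bar p\ge(a_1-O(\varepsilon\lambda))\,M/n. \tag{2.4}$$

Next, let $\mathcal D$ be the relative entropy of the law of $(\xi_{j,v})_j$ given $\mathcal F$ with respect to the product of its marginals. Under $\Pi$, the rows remain independent after conditioning on $W$ and on any set of columns. The chain rule along the ordering therefore gives
$$\mathbb E\mathcal D\le D_0/\lceil\varepsilon n\rceil=O(\varepsilon^2\lambda^2M/n). \tag{2.5}$$

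Let $\Phi$ be the probability that independent trials with success probabilities $p_j$ yield at least two successes. Then
$$2\Phi\ge(1-2\lambda)\Big(\bar p^2-\sum_j\bar p_j^2\Big)\ge\bar p^2-12\lambda^3 .$$
By (2.1), $\sqrt\Phi\le\sqrt\Psi+\sqrt{\mathcal D}$. Since $\bar p=0$ when $v\notin V$, it follows that
$$\bar p\le\big(\sqrt{2\Psi}+\sqrt{2\mathcal D}+O(\varepsilon\lambda)\big)\mathbf 1_{\{v\in V\}} .$$
Take expectations, apply Cauchy–Schwarz to the first two terms, and use (2.4) and (2.5). ∎

## 3. Decoupling routines that share an input

A *routine* is a deterministic procedure that reads positions of $f$ adaptively and prints some of those it has read. This section concerns the following setting.

1. The pair $(f,R)$ has a law $P$ under which no single input has probability above $2^\Delta n^{-|X|}$. The variable $R$ takes at most $2^\Delta$ values and may depend on $f$ arbitrarily.
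2. The value of $R$ specifies one *public* routine and $g$ further routines, the *players*. The public routine reads a set $H$ of positions and computes a set $U\subset[n]$. The players know its transcript.
3. Each player designates exactly $Q$ of its reads as *slots*, each before seeing the value. The position of a slot lies outside $H$ and has not been read earlier by that player.

Call a slot *private* if no other player reads its position. For $s=1,2$, let $\mathcal Z_s$ be the set of values in $U$ that occur in exactly $s$ slots, all of them private, and let $Z_s=|\mathcal Z_s|$.

Let $Z_1^*$ count the values in $\mathcal Z_1$ whose position is printed. Let $Z_2^*$ count the values in $\mathcal Z_2$ whose two positions are printed by two different players.

**Proposition 3.1.** *Put $u=\mathbb E|U|>0$ and $\beta=gQ/n$. Suppose that $\beta\le\lambda^3$, that $\Delta\le\lambda^2\beta^2u$, and that*
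$$(1-O(\lambda^2))\,\beta u\le\mathbb EZ_1=O(\beta u),\qquad (1-O(\lambda))\,\frac{\beta^2u}{2}\le\mathbb EZ_2=O(\beta^2u). \tag{3.1}$$
*Then*
$$\frac{\mathbb EZ_1^*}{\beta u}\le\Big(\frac{2\,\mathbb EZ_2^*}{\beta^2u}\Big)^{1/2}+O(\varepsilon).$$

*Proof.* Put $p=\lambda/(gQ)\le\lambda^2$ and $\mu=\beta^2/\lambda$. We define two laws on tuples $(h,R,V,\omega)$. Here $h\in[n]^X$ and $V\subset[n]$, and $\omega$ assigns to each $v\in V$ a set of slot indices $\omega_v\subset[g]\times[Q]$.

*The law $\Pi$.* Choose $h$ and $R$ uniformly and independently, and run the public routine on $h$ to obtain $U$. Put each $v\in U$ in $V$ independently with probability $\mu$. For $v\in V$, put each slot index in $\omega_v$ independently with probability $p$.

Now run each player on its own copy of $h$, with one change. On reaching a slot whose index lies in some $\omega_v$, the player overwrites that position with $v$, using the least such $v$ if there are several.

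Let $y_{j,v}$ indicate that $\omega_v$ contains a slot of player $j$. Let $\xi_{j,v}$ indicate that player $j$ prints the position of such a slot. With $W=(h,R,V)$, the law $\Pi$ satisfies the assumptions of Proposition 2.1, with $p_0=1-(1-p)^Q\le\lambda/g$.

*The law $P$.* For $s=0,1,2$, define
$$\gamma_s=\mu\,(np)^s(1-p)^{gQ-s}. \tag{3.2}$$
Since $np=\lambda/\beta$,
$$e^{-\lambda}(1-\lambda^3)\,\mu(\lambda/\beta)^s\le\gamma_s\le\mu(\lambda/\beta)^s .$$
In particular, $\gamma_0\le\mu$, $\gamma_1\le\beta$ and $\gamma_2\le\lambda$.

Sample $(f,R)$ from $P$. Independently for each $v\in U$, choose one of the following exclusive outcomes:

- with probability $\gamma_0$, put $v$ in $V$ with $\omega_v=\emptyset$;
- if $v\in\mathcal Z_s$, then with probability $\gamma_s$, put $v$ in $V$ and let $\omega_v$ consist of its $s$ slots;
- otherwise, leave $v$ out of $V$.

Write $\gamma(v)$ for the resulting probability that $v\in V$. Obtain $h$ from $f$ by resampling, uniformly and independently, the positions of all selected slots. We denote the law of $(h,R,V,\omega)$ by $P$ as well.

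The selected slots are private and their positions lie outside $H$. So the public routine has the same run on $h$ as on $f$. By induction on its steps, each player run on $h$ with overwriting repeats its run on $f$. In particular, the tuple $(h,R,V,\omega)$ determines $f$.

*Comparing the laws.* By the last remark, a tuple in the support of $P$ has probability
$$P(f,R)\prod_{v\in V}\gamma_{|\omega_v|}\,n^{-|\omega_v|}\prod_{v\in U\setminus V}(1-\gamma(v)).$$
Under $\Pi$, its probability is at least
$$2^{-\Delta}n^{-|X|}\prod_{v\in V}\mu\,p^{|\omega_v|}(1-p)^{gQ-|\omega_v|}\prod_{v\in U\setminus V}(1-\mu).$$
By (3.2), the products over $V$ are equal. Using $\log z\le z-1$, we obtain
$$\begin{aligned}
D(P\|\Pi)&\le2\Delta+\mathbb E\sum_{v\in U}(1-\gamma(v))\log\frac{1-\gamma(v)}{1-\mu}\\
&\le2\Delta+\mathbb E\sum_{v\in U}\Big[(\mu-\gamma(v))+2(\mu-\gamma(v))^2\Big].
\end{aligned}\tag{3.3}$$

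Put $M=\mathbb E_P|V|=\gamma_0u+\gamma_1\mathbb EZ_1+\gamma_2\mathbb EZ_2$. By (3.1), $M\le(1+O(\lambda))\mu u$, and
$$M\ge e^{-\lambda}\Big(1+\lambda+\frac{\lambda^2}2-O(\lambda^3)\Big)\mu u=(1-O(\lambda^3))\,\mu u .$$
The linear terms in (3.3) sum to $\mu u-M\le O(\lambda^3\mu u)$. The quadratic terms sum to
$$O\big(\mu^2u+\gamma_1^2\,\mathbb EZ_1+\gamma_2^2\,\mathbb EZ_2\big)=O(\lambda^2\beta^2u)=O(\lambda^3\mu u).$$
Also $\Delta\le\lambda^3\mu u$. Hence $D(P\|\Pi)=O(\lambda^3M)$, and Proposition 2.1 applies. In its notation,
$$a_1\ge\frac{\gamma_1\mathbb EZ_1^*}{M}\ge(1-O(\lambda))\,\lambda\,\frac{\mathbb EZ_1^*}{\beta u},\qquad
a_2=\frac{\gamma_2\mathbb EZ_2^*}{M}\le(1+O(\lambda))\,\lambda^2\,\frac{\mathbb EZ_2^*}{\beta^2u}.$$
The last fraction in each bound is $O(1)$ by (3.1). Dividing the conclusion of Proposition 2.1 by $\lambda$ completes the proof. ∎

## 4. Lower bounds on the collisions and load

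We now prove Theorem 2. We may assume $b\le T$, so that $\kappa\ge1$. Let $1/\varepsilon=\lceil A\kappa\ell^2/\delta\rceil$, where $A$ is a large absolute constant. If $C$ is large enough, the hypothesis gives $S\le\varepsilon^{25\ell}n$. As $S$ and $T$ are only upper bounds, we may assume
$$S=\varepsilon^{25\ell}n,\qquad T=\kappa b\ge n .$$
In particular, $n\ge\varepsilon^{-50}$. Set
$$Q=\lfloor\varepsilon^{13}n\rfloor,\quad q=\frac Qn,\quad r=\Big\lceil\frac TQ\Big\rceil,\quad g_0=\varepsilon^{-11},\quad \tau=\varepsilon^9,\quad \zeta=\varepsilon^{-20}S .$$
Then $\beta=gq$ lies in $[\varepsilon^{10}/2,\varepsilon^{10}]$, and $g\tau=\lambda^2$.

Let $\mathcal E$ be the event that the run is valid, prints at least $b$ positions, and violates the conclusion of the theorem. Suppose, for a contradiction, that $\mathbb P(\mathcal E)>2^{-S}$.

### 4.1. Sampling blocks

The *block* of a node is the routine that follows the program from that node for $Q$ steps, or until it reaches a sink. Every run splits into $r$ consecutive blocks, some possibly empty.

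Consider any sequence $R$ of $G=g_0+\ell+g\le2\varepsilon^{-11}$ nodes. Let $H_i$ be the set of positions read by the blocks of the first $g_0+i$ nodes. Put $U_0=[n]$ and
$$U_{i+1}=\{v\in U_i:\ \text{block } g_0+i+1\text{ prints some }x\notin H_i\text{ with }f(x)=v\}.$$

For $0\le i\le\ell-2$, *stage $i$* is the following instance of the setting of Section 3. The public routine consists of the first $g_0+i$ blocks, and $U=U_i$. The players are the next $g$ blocks. Every first read by a player of a position outside $H_i$ is a slot.

To give each player exactly $Q$ slots, add to $X$ a separate supply of $Q$ dummy positions for each player, with independent uniform values. At the end of its block, the player reads as many of these as it needs.

Let $t\le gQ$ be the number of distinct positions in the slots. Let $K_s$ and $K_{\ge s}$ count the values in $U$ taken by exactly $s$, and by at least $s$, of these positions. Let $\phi_s(t)$ and $\phi_{\ge s}(t)$ be the corresponding probabilities for $\operatorname{Bin}(t,1/n)$. Call $f$ *typical* if, for every $R$, every stage and every $s\le3$,
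$$\big|K_{\ge s}-|U|\phi_{\ge s}(t)\big|\le\lambda^2|U|\phi_{\ge s}(t)+\zeta. \tag{4.1}$$

Fix $R$ and a stage, and run the public routine and then the players in turn on a uniform input. The values of the successive distinct slot positions form an initial segment of an i.i.d. uniform sequence that is independent of $U$. Apply (2.2) to each possible length of this segment. The probability that $f$ is atypical is then at most
$$2^{GS}\cdot6\ell n\cdot e^{-\varepsilon^{-14}S/3}\le2^{-S-1}.$$

We now define $P$. Let $f$ be uniform among the typical inputs in $\mathcal E$. Given $f$, choose $G$ of the $r$ blocks of its run independently and uniformly, and let $R$ list their starting nodes. The setting of Section 3 holds with $\Delta=GS$.

Call a position *popular* if more than $\tau r$ blocks of the run read it. There are at most $Q/\tau\le n$ popular positions. So the number $B$ of popular positions outside $H_0$ satisfies
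$$\mathbb EB\le ne^{-g_0\tau}=ne^{-\varepsilon^{-2}}\le S\le\zeta .$$
We will use the following consequence of the independence of the sampled blocks.

(∗) Fix $f$, the public blocks and all players other than $j$. Then, from any fixed set $\mathcal M$ of positions in the other players' slots, player $j$ reads on average at most $\tau|\mathcal M|+B$ elements.

### 4.2. Approximate log-convexity

Put $u_i=\mathbb E|U_i|$ and $\rho_i=u_i/(qu_{i-1})$.

**Lemma 4.1.** *If $0\le i\le\ell-2$ and $u_i\ge\varepsilon^{14i}n$, then*
$$\frac{u_{i+1}}{qu_i}\le\Big(\frac{u_{i+2}}{q^2u_i}\Big)^{1/2}+O(\varepsilon).$$

*Proof.* Consider stage $i$ and write $u=u_i$. The hypothesis gives $\zeta\le\varepsilon^{30}u$. Hence both $\Delta$ and $g\zeta$ are at most $\lambda^2\beta^2u$. It remains to verify (3.1) and to estimate $Z_1^*$ and $Z_2^*$.

Given $f$ and the public blocks, (∗) bounds the expectation of $gQ-t$ by $g(\tau gQ+B)$. Therefore
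$$\mathbb E\Big[|U|\Big(1-\frac t{gQ}\Big)\Big]\le\lambda^2u+\frac{\zeta}{q}=O(\lambda^2u).$$
We have $\phi_{\ge s}(t)\le\beta^s/s!$ for all $s$. For $s=1,2$ we also have
$$\phi_s(t)\ge\frac{\beta^s}{s!}\Big(1-s\Big(1-\frac t{gQ}\Big)-O(\lambda^2)\Big).$$
Together with (4.1), these show that for $s=1,2$,
$$(1-O(\lambda^2))\frac{\beta^su}{s!}\le\mathbb EK_s\le\mathbb EK_{\ge s}\le(1+O(\lambda^2))\frac{\beta^su}{s!}. \tag{4.2}$$

Clearly $Z_s\le K_s$. Suppose that $v$ is counted by $K_s$ but not by $Z_s$. Then one of its positions, $x$, is read by two players. As $s\le2$, one of these two players, say $j$, can be chosen so that all $s$ positions of $v$ are also read by players other than $j$.

Let $\mathcal M_j$ consist of those positions in the slots of the players other than $j$ whose value lies in $U$ and is taken by exactly $s$ such positions. Then $x\in\mathcal M_j$, and $j$ reads $x$. The set $\mathcal M_j$ does not depend on player $j$, and $|\mathcal M_j|\le sK_{\ge s}$. By (∗),
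$$\mathbb E(K_s-Z_s)\le g\big(\tau s\,\mathbb EK_{\ge s}+\zeta\big)=O(\lambda^2\beta^su). \tag{4.3}$$
Now (4.2) and (4.3) give (3.1).

Count the pairs $(j,v)$ such that $v\in U$ and player $j$ prints a position outside $H_i$ with value $v$. The players are exchangeable, so the expected count is $gu_{i+1}$. The count is at most $Z_1^*+g(K_{\ge1}-Z_1)$. By (4.2) and (4.3),
$$\frac{\mathbb EZ_1^*}{\beta u}\ge\frac{u_{i+1}}{qu}-O(g\lambda^2)=\frac{u_{i+1}}{qu}-O(\lambda).$$

Finally, a value counted by $Z_2^*$ is printed by two players at private positions. It would belong to $U_{i+2}$ if these two players were the next two blocks. By exchangeability, $\mathbb EZ_2^*\le\binom g2u_{i+2}$, so
$$\frac{2\,\mathbb EZ_2^*}{\beta^2u}\le\frac{u_{i+2}}{q^2u}.$$
The lemma now follows from Proposition 3.1. ∎

### 4.3. Proof of Theorems 1 and 2

*Proof of Theorem 2.* Let $\rho=b/(rQ)$. Since $T=\kappa b\ge n$, we have $\rho\ge(1-q)/\kappa$.

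We first bound $\rho_1=u_1/Q$. As $|H_0|\le\varepsilon^2n\le\varepsilon b$, a random block prints on average at least $(1-\varepsilon)b/r$ positions outside $H_0$. The number of these positions exceeds the number of their distinct values by at most $t-K_{\ge1}$, computed at stage $0$. By (4.1),
$$t-K_{\ge1}\le\lambda^2t+t^2/n+\zeta=O(\lambda Q).$$
Hence $\rho_1\ge(1-O(\varepsilon\kappa))\rho$.

Suppose that $i\le\ell-2$ and that $\rho_1,\dots,\rho_{i+1}\ge1/(2\kappa)$. Then $u_i\ge n(q/2\kappa)^i\ge\varepsilon^{14i}n$. Lemma 4.1 gives $\rho_{i+1}\le\sqrt{\rho_{i+1}\rho_{i+2}}+O(\varepsilon)$, and so
$$\rho_{i+2}\ge(1-O(\varepsilon\kappa))\,\rho_{i+1}.$$
Since $\varepsilon\kappa\ell^2\le\delta/A$, induction shows that $\rho_i\ge(1-\frac{\delta}{2\ell})\rho\ge\frac1{2\kappa}$ for all $i\le\ell$. Consequently,
$$u_\ell=nq^\ell\rho_1\cdots\rho_\ell\ge\Big(1-\frac\delta2\Big)\frac{b^\ell}{r^\ell n^{\ell-1}} .$$

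On the other hand, each $v\in U_\ell$ yields $\ell$ distinct positions with value $v$, printed by the sampled blocks $g_0+1,\dots,g_0+\ell$ respectively. Each printed position is printed by exactly one of the $r$ blocks of the run. Therefore
$$u_\ell\le\ell!\,r^{-\ell}\,\mathbb E\operatorname{Col}_\ell .$$
Comparing the two bounds contradicts the fact that $P$ is supported on $\mathcal E$. ∎

*Proof of Theorem 1.* Take $b=n$, $\delta=\frac12$, $\kappa=T/n$ and
$$\ell=\Big\lfloor\frac{c'\log(n/S)}{\log\kappa+\log\log(n/S)}\Big\rfloor,$$
where $c'$ is a small constant. If $\ell\le1$, the claim follows from the load being at least $1$. Otherwise $C\ell\log(2\kappa\ell)\le\log(n/S)$, and Theorem 2 gives $\operatorname{Col}_\ell>0$. So some bin has load at least $\ell$. ∎

## 5. Improved lower bounds for ordered output

If the output is ordered, a block can be assigned in advance the positions that it might print. Using only these as slots avoids most of the loss in Section 4.

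*Proof of Theorem 3.* Let $1/\varepsilon=\lceil Ak\log n/\delta\rceil$, where $A$ is large. We may assume $T\ge b\ge n/k$. After raising $T$ to $n$ if necessary, the hypothesis with $C$ large gives $T^2S\le\varepsilon^{60}n^3$. Set
$$L=\lfloor\varepsilon^{15}n\rfloor,\qquad r=\Big\lceil\frac{T}{\varepsilon^2L}\Big\rceil,\qquad Q=\Big\lceil\frac Nr\Big\rceil .$$
Then $r\ge\varepsilon^{-17}$ and $r^2S\le16\varepsilon^{26}n$. Pad $X$ so that $N=rQ$, which at most doubles $N$. Now $n\le N\le2kb$ and $Q\le\varepsilon^{16}n\le L$. Split $X$ into $r$ consecutive intervals of length $Q$.

To an interval $I$ and a node, associate the following routine. It reads all positions of $I$ as its slots. It then follows the program from the node for at most $L$ steps, printing only positions in $I$. There are at most $4^S$ such routines, and each reads at most $2L$ positions.

A *twin* of a position is another position in the same interval with the same value. Call $f$ *typical* if the following hold.

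1. No value is taken more than $1/\varepsilon$ times.
2. The number $\Gamma$ of ordered pairs of distinct positions with equal values is $(1\pm\lambda)N^2/n$.
3. At most $NQ/(\varepsilon n)$ positions have a twin.
4. Each routine reads $O(LQ/n+S)$ positions outside its interval whose value occurs inside its interval.

The first three properties fail with probability $O(\varepsilon)$, by the inequalities of Chernoff, Chebyshev and Markov respectively. For the fourth, each new read outside the interval matches with probability at most $Q/n$. Chernoff's bound and a union bound over the routines give failure probability at most $2^{-S}$.

Suppose that the typical inputs violating the theorem have probability at least $1/n$, and let $f$ be uniform among them. For each interval $I$, use the node at which the run first prints a position of $I$, or the final node if it prints none.

The stretches of the run from the first to the last printing in an interval are disjoint. So at most $\varepsilon^2r$ of them are longer than $L$. The $r$ routines therefore print at least $b-\varepsilon^2N$ positions in total, all of which are printed by the run.

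Choose the $g$ players to be the routines of independent uniform intervals $I_1,\dots,I_g$. Take an empty public routine, $U=[n]$ and $\Delta=2gS$. Then $\beta\le\lambda^3$. Also $\beta^2n\ge g^2n/r^2$, which gives $\Delta\le\lambda^2\beta^2n$. We now check (3.1).

A slot contributes to $Z_1$ unless it has a twin or another player reads its value. By properties 1 and 3,
$$\mathbb E(gQ-Z_1)\le\frac gr\cdot\frac{NQ}{\varepsilon n}+\frac{g^2}{r}\cdot\frac{2L}{\varepsilon}=O(\lambda^2gQ). \tag{5.1}$$
Since $Z_1\le gQ=\beta n$, this gives the first half of (3.1).

For the second half, consider the quadruples $(j,j',x,x')$ with $j<j'$, $x\in I_j$, $x'\in I_{j'}$, $x\ne x'$ and $f(x)=f(x')$. Their expected number is
$$\binom g2\frac{\Gamma}{r^2}=(1\pm O(\lambda))\frac{\beta^2n}{2}.$$
Each quadruple gives its own element of $\mathcal Z_2$, except in one of three cases.

- One of $x,x'$ has a twin. By properties 1 and 3, this accounts for a fraction $O(1/(\varepsilon^2r))$ of the expectation.
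- A third player reads the value $f(x)$. Each player reads the values of at most $2L/\varepsilon^2$ of the $\Gamma$ pairs, so this accounts for a fraction $O(gLn/(\varepsilon^2N^2))$.
- Neither position has a twin, but $j'$ reads $x$ or $j$ reads $x'$. In the former case $x\notin I_{j'}$. Given $I_{j'}$, property 4 leaves $O(LQ/n+S)$ choices for $x$. Each determines $x'$ and lies in $I_j$ with probability $1/r$. The latter case is symmetric. Together they account for a fraction $O(L/N+Sn/(rQ^2))$.

All three fractions are $O(\lambda)$, which proves the lower bound on $\mathbb EZ_2$. Conversely, $Z_2$ is at most the number of quadruples plus the number of slots with a twin. The expectation of this sum is $O(\beta^2n)$.

Thus Proposition 3.1 applies. By (5.1) and the count of printed positions,
$$\frac{\mathbb EZ_1^*}{\beta n}\ge\frac bN-O(\varepsilon^2).$$
Also $\mathbb EZ_2^*\le g^2r^{-2}\,\mathbb E\operatorname{Col}_2$. The proposition gives
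$$\sqrt{2n\,\mathbb E\operatorname{Col}_2}\ge b-O(\varepsilon N)\ge(1-\delta/2)\,b,$$
which contradicts the choice of $f$. So the theorem fails with probability at most $O(\varepsilon)+1/n=O(\varepsilon)$. ∎

## 6. Tight bounds for few choices

With few choices, some bins are offered to unusually many balls. A program must avoid these bins, but a short block cannot recognize them.

*Proof of Theorem 4(i).* Put $N=kb$, $d=32kL$ and $Q=\lfloor N/(4d)\rfloor$. If $b<128L$, the hypothesis forces $TS<1$ for $C$ large, so we may assume $Q\ge1$. We may also assume $T\ge b$.

Call a bin *crowded* if it is the value of at least $d$ positions. Define
$$\psi=\mathbb P\big(\operatorname{Bin}(N,\tfrac1n)\ge d\big),\qquad \psi'=\mathbb P\big(\operatorname{Bin}(N-Q,\tfrac1n)\ge d-1\big).$$
Beyond $d$, successive binomial probabilities decrease by a factor of at least $2$. So $\psi$ is at most twice its first term. Comparing the first terms of $\psi'$ and $\psi$ gives
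$$\psi'\ge\frac{dn}{N}\Big(1-\frac{2Q}N\Big)^d\,\frac\psi2\ge\frac{dn}{4N}\,\psi .$$
This, and a direct estimate of the first term of $\psi'$, yield
$$b\psi'\ge8Ln\psi,\qquad \psi'\ge4^{-k}\Big(\frac{\alpha}{64L}\Big)^d. \tag{6.1}$$

Fix a node and expose its block of $Q$ steps. Let $w_v$ be the number of positions with value $v$ that the block prints, truncated at $L$. A bin with $w_v\ge1$ is crowded if at least $d-1$ unread positions have value $v$. These events are negatively associated, and each has probability at least $\psi'$.

By (2.2) and a union bound, except with probability $2^{-S}$, the block of every node satisfies
$$\sum_{v\text{ crowded}}w_v\ge\frac{\psi'}2\sum_vw_v-18LS .$$
Similarly, except with probability $2^{-S}$, there are at most $2n\psi+18S$ crowded bins.

Suppose that both estimates hold and that the run is valid with maximal load at most $L$. Summing over its $r\le2T/Q$ blocks gives
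$$\frac{b\psi'}2-18LSr\le L(2n\psi+18S).$$
By (6.1), $b\psi'\le144LSr$. Since $Q\ge b/(256L)$, we conclude that
$$TS\ge c\,b^2\psi'/L^2>n^2(\alpha/2L)^{CkL}$$
for $C$ large, contrary to the hypothesis. ∎

*Proof of Theorem 4(ii).* Use only the first two choices of each ball, and view the ball as an edge between two bins. With at most $\lceil n/4\rceil$ edges, the random multigraph is subcritical. W.h.p. every component has $O(\log n)$ edges and at most one cycle [12, 14]. Such a component admits an assignment of its edges to distinct endpoints. Fix the lexicographically first one.

Process the balls in batches of $\Theta(S/\log^2n)$. For each batch, grow the components of its balls by making passes over the input, each pass adding all edges that touch the vertices found so far. After $O(\log n)$ passes the components are complete, and they fit in $S$ bits. Print the assignments of the balls in the batch and discard the components. The program stops if a size or pass limit is exceeded.

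A component receives the same assignment whenever it is encountered, so no collision occurs. The total time is $O(n^2\log^3n/S)$. For $b=n$, split the balls into four groups and treat each group separately. ∎

## 7. Concluding remarks and open problems

- We have shown that the need for memory in balanced allocation is not a consequence of seeing the choices only once. For every $k\ge2$ and $\operatorname{polylog}(n)\le S\le n^{1-\delta}$, the least possible overhead $T/n$ for a constant maximal load is $(n/S)^{\Theta(1)}$. The exponent is $1+o(1)$ when $k=o(\log n)$.

- For larger $k$ we have not determined the exponent. We conjecture that allocating $n/4$ balls without collisions requires $TS\ge n^{2-o(1)}$ for every $k$. With $T\approx kn$, this would make the online threshold $km=\Theta(n)$ of [3] a special case of a general law, up to a factor $n^{o(1)}$. Our bounds do not recover that linear threshold.

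- If $T=n^{1+\delta}$, Theorem 1 gives only a constant load. For bounded $k$, Theorem 4 gives load $\Omega(\log n/\log\log n)$ whenever $TS\le n^{2-\delta}$. It is open whether this holds for all $k$.

- Proposition 3.1 uses no property of allocations. It says that routines with short descriptions, each reading a small part of a random input, cannot systematically keep equal values apart. It would be interesting to find an analogue for weaker correlations. One test case is whether a coloring achieving Spencer's discrepancy bound can be printed in nearly linear time with memory $n^{1-\delta}$.

## References

[1] M. Ajtai. Determinism versus nondeterminism for linear time RAMs with memory restrictions. *J. Comput. System Sci.* 65 (2002), 2–37.

[2] Y. Alekseev, M. Göös, K. Myasnikov, A. Riazanov and D. Sokolov. Sampling permutations with cell probes is hard. *STOC 2026*; ECCC TR25-177.

[3] N. Alon, O. Gurel-Gurevich and E. Lubetzky. Choice-memory tradeoff in allocations. *Ann. Appl. Probab.* 20 (2010), 1470–1511.

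[4] Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. *SIAM J. Comput.* 29 (1999), 180–200.

[5] B. Barak and M. Mahmoody-Ghidary. Merkle puzzles are optimal. *CRYPTO 2009*.

[6] P. Beame. A general sequential time-space tradeoff for finding unique elements. *SIAM J. Comput.* 20 (1991), 270–277.

[7] P. Beame, M. Saks, X. Sun and E. Vee. Time-space trade-off lower bounds for randomized computation of decision problems. *J. ACM* 50 (2003), 154–195.

[8] I. Benjamini and Y. Makarychev. Balanced allocation: memory performance tradeoffs. *Ann. Appl. Probab.* 22 (2012), 1642–1649.

[9] A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11 (1982), 287–297.

[10] I. Dinur. Tight time-space lower bounds for finding multiple collision pairs and their applications. *EUROCRYPT 2020*.

[11] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13 (1998), 99–124.

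[12] P. Erdős and A. Rényi. On the evolution of random graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960), 17–61.

[13] R. Impagliazzo and S. Rudich. Limits on the provable consequences of one-way permutations. *STOC 1989*.

[14] R. Pagh and F. F. Rodler. Cuckoo hashing. *J. Algorithms* 51 (2004), 122–144.

[15] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA 2012*.

[16] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27 (1998), 763–803.

[17] H. Yu and W. Zhan. Randomized vs. deterministic separation in time-space tradeoffs of multi-output functions. *ITCS 2024*; arXiv:2306.15817.
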